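\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\def\op{\operatorname}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\PP{\mathbb P}

\title{Existence of Fredholm Boundary Value Problems on Manifolds with Fibered Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

Whether an elliptic differential operator $D$ on a compact manifold $M$ has a
Fredholm boundary value problem depends on how nonlocal the boundary conditions
may be. Conditions of Atiyah--Patodi--Singer type always exist, and classical
ones often do not. Savin and Sternin \cite{SS} joined these two cases by a theory
in which the boundary is fibered, $\pi:\partial M\to X$, and the conditions are
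nonlocal along the fibers. Their main theorem says that the element
\[
o(D)=\pi_![\sigma(D)|_{\partial M}]\in K^1(T^*X)
\]
vanishes whenever $D$ has a Fredholm problem of this class. We study the
converse: does $o(D)=0$ guarantee a Fredholm problem for \textit{the operator $D$
itself}?

For classical problems ($\pi=\op{id}$) the answer is yes if $D$ may first be
stabilized \cite{AB,SSS}. There are related results for Fredholm realizations in
the edge and fibered cusp calculi \cite{Sa,NSSS,AM}. Without stabilization, the
question for $\pi=\op{id}$ and first-order operators is a conjecture of Baum and
Douglas \cite{BD}, which we take in the form stated by Gong \cite{Go}. Gong proved
it for $\dim M\ne4,5,6,7$ and left these four dimensions open. We know of no later
work on them.

We obtain three results. First, if the fibers have positive dimension, then $o(D)$
is the \textit{only} obstruction, for operators of every order and with no
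stabilization. Moreover, discontinuous symbols can be avoided: the boundary
condition can be taken to be a differential operator followed by a fiberwise
projection. Second, if the fibers are finite and $D$ has order one, then $o(D)$ is
again the only obstruction, provided that $\dim M\neq6$. Third, in dimension six
the converse is \textit{false}: we construct a first-order $8\times8$ system with
zero Atiyah--Bott obstruction and no classical Fredholm boundary value problem.
Thus the hypothesis on the fibers in the first result cannot be removed, and the
Baum--Douglas conjecture holds in every dimension except six. For finite fibers
and operators of higher order we only recall the usual stable range.

The paper is arranged as follows. Section~\ref{s1} recalls the setting.
Section~\ref{s2} treats fibers of positive dimension. The idea there, that
infinite-dimensional fibers absorb the stabilization, comes from the theory of
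spectral sections of Melrose and Piazza \cite{MP}. Section~\ref{s3} treats finite
fibers by extending the bundle of Cauchy data to a Grassmannian of oriented
planes. The counterexample is in Section~\ref{s4}. The bordism computations needed
in dimensions five and seven are in the Appendix.

\section{Boundary value problems and their symbols}\label{s1}

{\bf 1. The symbol algebra.} Let $Z=\partial M$, and let $\pi:Z\to X$ be a smooth
fiber bundle with closed fiber $Y$. The components of $X$ can be treated
separately, so in the existence proofs $X$ is connected. Choose metrics making
$\pi$ a Riemannian submersion. Write covectors on $Z$ as $\zeta=(\xi,\eta)$, with
$\xi$ horizontal and $\eta$ vertical, and let $S_v^*Z$ be the vertical cosphere
bundle. Let $\overline\Psi$ be the bundle over $X$ formed by the norm closures of
the algebras of zero-order pseudodifferential operators in the fibers, and let
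$\mathcal K\subset\overline\Psi$ consist of the compact operators.

A symbol in the calculus $\Psi^0(Z,\pi)$ of \cite{SS} has two components. The
\textit{principal symbol} is a function on the blow-up of $S^*Z$ along
$\pi^*S^*X$. We identify this blow-up with $B^*X\times_XS^*_vZ$, where $B^*X$ is
the unit ball bundle, by
\begin{equation}\label{blow}
(\xi,\omega)\longmapsto\zeta=\bigl(\xi,\sqrt{1-|\xi|^2}\,\omega\bigr).
\end{equation}
The \textit{operator symbol} is a section of $\overline\Psi$ over $S^*X$ whose
symbol is the restriction of the first component to $|\xi|=1$. A
pseudodifferential operator on $Z$ with symbol $a$ gives the pair
$(a,a|_{\eta=0})$, and a fiberwise family $B$ gives $(\sigma(B),B)$. The completed
symbol algebra $\Sigma$ consists of all continuous pairs
\cite[Corollary~1]{SS}. Identifying the open ball bundle with $T^*X$, we get an
exact sequence
\begin{equation}\label{ext}
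0\longrightarrow C_0(T^*X,\mathcal K)\longrightarrow C(B^*X,\overline\Psi)
\longrightarrow\Sigma\longrightarrow0.
\end{equation}
We embed bundles in trivial ones, and use the same notation for an algebra and for
matrices over it.

{\bf 2. Ellipticity.} Let $D:C^\infty(M,E)\to C^\infty(M,F)$ be an elliptic
differential operator of order $d\ge1$. Put $j_ru=(-i\partial_t)^ru|_Z$, where $t$
is the normal coordinate, and let $\triangle$ be a positive Laplacian on $Z$. The
problems of \cite{SS} are
\begin{equation}\label{R}
Du=f,\qquad \sum_{r=0}^{d-1}B_r\triangle^{-r/2}j_ru=g\in\op{Im}P,
\end{equation}
where $P$ is a smooth family of pseudodifferential projections in the fibers and
$B_r=PB_r\in\Psi^0(Z,\pi)$. Let $L_\pm(D)\subset E^d$ be the bundles over $S^*Z$ of
Cauchy data of the solutions of $\sigma(D)(\zeta,-i\,d/dt)u=0$ that decay as
$t\to\pm\infty$. The orthogonal projection onto $L_+(D)$ defines a projection
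$q\in\Sigma$.

We use two results of Savin and Sternin \cite[Theorems~5 and~6]{SS}. First,
\eqref{R} defines a Fredholm operator $H^s\to H^{s-d}\oplus PH^{s-1/2}$, $s>d-1/2$,
if and only if the symbol $b$ of $(B_0,\dots,B_{d-1})$ is, in both components, an
isomorphism $\op{Im}q\to\op{Im}P$. We then call the pair $(P,b)$
\textit{elliptic}. This condition on $b$ is open in the norm of $\Sigma$. Second,
the existence of a Fredholm problem implies $o(D)=0$.

\section{Fibers of positive dimension}\label{s2}

\begin{Theo}\label{t1}
Let $\dim Y\ge1$. An elliptic differential operator $D$ has a Fredholm boundary
value problem \eqref{R} if and only if $o(D)=0$. In this case there exist an
integer $l$, differential operators $T_r$ of order $l-r$ on $Z$ and a smooth family
$P$ of pseudodifferential projections in the fibers such that
\begin{equation}\label{diff}
u\longmapsto\Bigl(Du,\ P\sum_{r=0}^{d-1}T_rj_ru\Bigr)
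\end{equation}
is a Fredholm operator $H^s\to H^{s-d}\oplus PH^{s-l-1/2}$ for $s>d-1/2$.
\end{Theo}

We need two lemmas. The first restates a computation from \cite[Section~6]{SS}.

\begin{Lem}\label{l1}
The connecting map $K_0(\Sigma)\to K^1(T^*X)$ of \eqref{ext} takes $[q]$ to
$\pm o(D)$.
\end{Lem}

\begin{proof}
Lift $2q-1$ to a self-adjoint $A\in C(B^*X,\overline\Psi)$. The family
$\cos\theta+iA\sin\theta$ over $B^*X\times[0,\pi]$ is elliptic, and over the
boundary of this parameter space it consists of bundle isomorphisms. Up to the
factor $e^{-i\theta}$, it lifts the Bott loop $e^{2i\theta}q+1-q$. Hence its index
is the image of $[q]$ under the connecting map. Its symbol extends to
$|\omega|\le1$ as
\[
\cos\theta+i|\zeta|\,(2q(\zeta)-1)\sin\theta,
\]
with $\zeta$ given by \eqref{blow}. The map \eqref{blow} identifies
$\{|\xi|<1,|\omega|<1\}$ with the open ball bundle of $T^*Z$. So the symbol class
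is, up to sign, the coboundary of $[L_+(D)]$ in $K^1(T^*Z)$, which is
$\pm[\sigma(D)|_Z]$ by \cite{AB}. Now apply the index theorem for families
\cite{AS}.
\end{proof}

\begin{Lem}\label{l2}
Let $H_1,H_2$ be the ranges of projections of infinite rank in
$C(T,\overline\Psi)$, where $T=X$ or $S^*X$. Let $w:H_1\to H_2$ be a family in this
algebra such that $w^*w-1$ is compact.

1) If all cokernels of $w$ are infinite-dimensional, then some compact
perturbation of $w$ is an isometry.

2) If $w$ is Fredholm with index $0\in K(T)$, then some compact perturbation of
$w$ is invertible.
\end{Lem}

\begin{proof}
Hilbert bundles of infinite rank over $T$ are trivial \cite{DD}. Choose a
continuous orthonormal basis of $H_1$, and let $e_N$ project onto the span of its
first $N$ vectors. For large $N$ the family $w$ is bounded below on $\ker e_N$. Let
$C_N$ be the orthogonal complement of $w(\ker e_N)$ in $H_2$.

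In case 1), $C_N$ has infinite rank and contains a trivial subbundle of rank $N$.
Redefine $w$ on $\op{Im}e_N$ as an isomorphism onto this subbundle, and pass to
$w|w|^{-1}$. In case 2), we have $[C_N]=N$ and $C_{N+1}\cong C_N\oplus\C$. Thus
$C_N$ is trivial for large $N$, and we redefine $w$ on $\op{Im}e_N$ as an
isomorphism onto $C_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $o(D)=0$. If $X$ is a point, take a pseudodifferential projection $P$ with
symbol $q$, put $a=1$ and go to step 4). So let $\dim X\ge1$. Then $\dim Z\ge2$,
and $L_+(D)$ has rank $\frac d2\op{rk}E>0$.

1) The inclusion $C(X,\overline\Psi)\subset C(B^*X,\overline\Psi)$ is a homotopy
equivalence. By Lemma~\ref{l1}, $[q]$ therefore comes from
$K_0(C(X,\overline\Psi))$. This means that for some $N\ge1$ there are a projection
$P_1\in C(X,\overline\Psi)$ and a unitary isomorphism over $\Sigma$
\[
v=(v_1,v_2):\op{Im}(q\oplus1_N)\longrightarrow\op{Im}P_1 .
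\]
We have to cancel $1_N$. The principal symbols $v_2(t\xi,\omega)$, $0\le t\le1$,
form a path of isometries into the fixed bundle $\op{Im}\sigma(P_1)$. Such a path
is induced by a path of unitary automorphisms of this bundle, and a unitary
connected to the identity lifts to a unitary in $P_1\Sigma P_1$. Multiplying $v$
by this lift, we may assume that the principal symbol of $v_2$ is independent of
$\xi$.

2) Choose a family $w=P_1w\in C(X,\overline\Psi)$ with that symbol. The cokernel
of the symbol has rank $\op{rk}L_+(D)>0$, so by Lemma~\ref{l2} we can take $w$ to
be an isometry. Put
\[
P=P_1-ww^*,\qquad b=Pv_1 .
\]
Then $(b,w)$ and $v$ have the same principal symbol. Since $v$ is invertible and
$w$ is an isomorphism onto $\op{Im}(P_1-P)$, the operator symbol of
$b:\op{Im}q\to\op{Im}P$ is a Fredholm family of index $0\in K(S^*X)$. By
Lemma~\ref{l2}, we can make it invertible without changing the principal symbol.
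Now $(P,b)$ is elliptic. Smooth families are dense in $C(X,\overline\Psi)$ and
closed under holomorphic functional calculus, so after a unitary conjugation $P$
is a smooth family.

3) By \eqref{ext}, we can approximate $b$ by a finite sum $\sum G_mf_m$, where
$G_m=PG_m$ are smooth fiberwise families and $f_m\in C^\infty(B^*X)$. In $\Sigma$
the function $f_m$ is the ordinary smooth symbol $f_m(x,\xi/|\zeta|)$. Thus
$(P,Ga)$ is elliptic, where $G$ is the row $(G_m)$ and $a$ is the column $(f_m)$.
The operator symbol is surjective, so $G$ maps onto $\op{Im}P$ in every fiber.
Hence
\[
P'=G^*(GG^*+1-P)^{-1}G
\]
is a smooth family of projections, $G=GP'$, and $G:\op{Im}P'\to\op{Im}P$ is
invertible. Renaming $P'$ as $P$, we have an elliptic pair $(P,Pa)$ with $a$ a
smooth symbol on $S^*Z$. It defines a Fredholm problem \eqref{R}.

4) We make $a$ polynomial by a parity argument of the kind used in \cite{AB}. Let
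$\kappa(\zeta)$ project onto $L_+(D)$ along $L_-(D)$, and let
$\iota=\op{diag}((-1)^r)$. The substitution $t\mapsto-t$ gives
$\kappa(-\zeta)=\iota(1-\kappa(\zeta))\iota$. So the symbol
\[
a'(\zeta)=a(\zeta)\kappa(\zeta)+a(-\zeta)\kappa(-\zeta)\iota
\]
agrees with $a$ on $L_+(D)$, and its $r$th component has parity $(-1)^r$. By the
Stone--Weierstrass theorem, for large even $l$ this component is uniformly close
on $S^*Z$ to the symbol of a differential operator $T_r$ of order $l-r$. Hence
\eqref{R} is Fredholm for $B_r=P\triangle^{-l/2}T_r\triangle^{r/2}$.

Finally, modulo first-order operators, $\triangle$ is locally
$\triangle_Y-\sum g^{\alpha\beta}(x)X_\alpha X_\beta$, where the $X_\alpha$ are
horizontal lifts of coordinate fields. The commutators $[X_\alpha,P]$ and
$[\triangle_Y,P]$ are fiberwise families of orders $0$ and $1$, so $[\triangle,P]$
has order one in the Sobolev scale. Consequently $P\triangle^{l/2}$ is Fredholm on
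the ranges of $P$, and $P\triangle^{l/2}P\triangle^{-l/2}-P$ is compact. Composing
the boundary condition with $P\triangle^{l/2}$ gives \eqref{diff} modulo a compact
operator.
\end{proof}

\noindent{\bf Example.} Let $M$ be the ball in $\C^{r+1}$, and let $\pi$ be the
Hopf fibration. Since $K^1(T^*\C\PP^r)=0$, every elliptic differential operator on
the ball has a Fredholm boundary condition that is nonlocal only along the Hopf
circles.

\section{Finite fibers}\label{s3}

{\bf 1. Reduction to vector bundles.} Now let $\pi$ be a finite covering. Put
$n=\dim X=\dim M-1$ and $V=T^*X$. Let $p:S\to X$ be the sphere bundle of $V$, and
let $L$ be the direct image of $L_+(D)$ on $S$. The range of a family $P$ is now a
vector bundle over $X$, and every bundle occurs. Hence \textit{a Fredholm problem
exists if and only if $L$ is a pullback from $X$}. On the other hand, $o(D)$ is up
to sign the coboundary of $[L]$, so $o(D)=0$ means that
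\begin{equation}\label{st}
[L]\in p^*K(X).
\end{equation}

Assume \eqref{st}, and let $k=\op{rk}L$. If $k\le1$, then $L$ is a pullback (take
determinants). The same is true if $k\ge n$. Indeed, then $[L]=p^*[G]$ for a bundle
$G$ of rank $k$, and stably isomorphic bundles of rank $k$ are isomorphic over a
space of dimension $2n-1\le2k$. This is the argument of \cite{Go}, and it applies
to operators of any order. It leaves the range $2\le k<n$.

\begin{Theo}\label{t2}
Let $\pi$ be a covering, and let $D$ be an elliptic differential operator of order
one. If $\dim M=6$, assume that $\pi_*(E|_Z)$ nowhere has rank $8$. Then $D$ has a
Fredholm boundary value problem \eqref{R} if and only if $o(D)=0$.
\end{Theo}

{\bf 2. The Clifford model.} Let $n\ge2$, and write $E,F$ for the direct images of
$E|_Z,F|_Z$. Then $\op{rk}E=2k$. The symbol of $D$ is a linear map
$\sigma:W\to\op{Hom}(E,F)$, invertible off zero, where $W=\R\nu\oplus V$ and $\nu$
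is the conormal.

Let $Q\to X$ be the bundle of oriented $2$-planes in $W$. Its tautological plane
bundle $\Pi$ is a complex line bundle. For a positive orthonormal basis $a,b$ of a
plane, $T=\sigma(a)^{-1}\sigma(b)$ has no real eigenvalues. Let $L$ and $L^-$ be
its spectral subspaces for the lower and upper half-planes. A change of basis
replaces $T$ by a M\"obius transform preserving both half-planes, so $L$ and $L^-$
are bundles over $Q$. The embedding $\xi\mapsto(\nu,\xi)$ of $S$ in $Q$ recovers the
previous bundle $L$.

A \textit{Clifford bundle} is a Hermitian bundle $E'$ over $X$ with Hermitian
endomorphisms $c(\xi)$, linear in $\xi\in V$, such that $c(\xi)^2=|\xi|^2$. It
defines the symbol $\sigma(\tau\nu+\xi)=\tau-ic(\xi)$, and hence a bundle $L(E')$
over $Q$. Over $S$ this is the $+1$ eigenbundle of $c(\xi)$.

\begin{Lem}\label{l3}
There are Clifford bundles $E',E''$ with $[L]=[L(E')]-[L(E'')]$ in $K(Q)$. Moreover,
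over $Q$,
\begin{equation}\label{EF}
E=L\oplus L^-,\qquad F\cong L\otimes\overline\Pi\ \oplus\ L^-\otimes\Pi .
\end{equation}
\end{Lem}

\begin{proof}
Let $\Z_2$ act by $-1$ on $W$ and $F$, and trivially on $E$. Then $\sigma$ defines
a class in $K_{\Z_2}(W)$. By Karoubi's theorem, this group is generated by the
symbols of Clifford bundles \cite[Theorem~1.3 and the proof of Theorem~3.2]{Ka}. So
it suffices to recover $[L]$ additively from $[\sigma]$.

Pull $\sigma$ back to $\Pi$. With $z=s+it$ we have
\[
\sigma(sa+tb)=\tfrac12\sigma(a)\bigl(\bar z(1+iT)+z(1-iT)\bigr).
\]
On $L$ the operator $(1-iT)(1+iT)^{-1}$ has spectral radius less than one, so the
$z$-term can be scaled to zero through invertible symbols. On $L^-$ the same is
true of the $\bar z$-term. This proves \eqref{EF}. It also shows that the Thom
isomorphism $K_{\Z_2}(\Pi)\cong K(Q)\otimes R(\Z_2)$ takes $[\sigma]$ to
$[L]-\epsilon[L^-\otimes\Pi]$, where $\epsilon$ is the sign character. Thus $[L]$
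is the coefficient of the trivial character.
\end{proof}

For $n=2r$ the complex Clifford algebra has one irreducible module, of dimension
$2^r$. For $n=2r+1$ it has two, of the same dimension, and their bundles give
opposite generators of $\widetilde K(S^{n-1})$. By \eqref{st}, these two have equal
multiplicities in $E'-E''$. So $k$ is a multiple of $2^{\lceil n/2\rceil-1}$ (cf.\
\cite[Lemma~2]{Go}), and the range $2\le k<n$ reduces to
\[
(n,k)=(3,2),\ (4,2),\ (5,4),\ (6,4).
\]
In each of these cases the multiplicities equal one. The case $(5,4)$ is excluded
in Theorem~\ref{t2}.

\begin{Lem}\label{l4}
In the other three cases there are a Clifford bundle $E_0$ of rank $2k$ and a class
$R\in K(X)$ of rank one with $c_1(R)=0$ such that
\[
[L]=R\,[L_0]\in K(Q),\qquad L_0=L(E_0).
\]
The bundle $E_0$ has a Hermitian involution $\gamma$ anticommuting with $c(V)$, and
$L_0|_S$ is a pullback. If $n=3$, then $R=1$. If $n$ is even, then $X$ is
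orientable.
\end{Lem}

\begin{proof}
1) Clifford bundles are modules over a bundle of matrix algebras, which lives on
$X$ for even $n$ and on the orientation cover for $n=3$. Its Dixmier--Douady class
is annihilated by the multiplicity of any module. The multiplicities of $E'$ and
$E''$ differ by one, so this class vanishes. Hence there is a module $E_0$ of
multiplicity one, and $E'-E''=R\,E_0$ with $R$ of rank one. Twisting $E_0$ by
$\det R$, we make $c_1(R)=0$. For $n=3$ this forces $R=1$. Since $R$ is a unit,
$L_0|_S$ also satisfies \eqref{st}.

2) Let $\mathcal C$ be the real bundle of Hermitian endomorphisms of $E_0$
anticommuting with $c(V)$. It has rank one for even $n$ and rank two for $n=3$. Then
$E_0$ is an irreducible Clifford bundle for $V\oplus\mathcal C$, and the volume
element orients $V\oplus\mathcal C$. The bundle $L_0|_S$ extends to
$\widehat S=S(V\oplus\mathcal C)$ and gives a generator of the reduced $K$-group of
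each fiber.

Let $n$ be even. By \eqref{st}, after subtracting a class from $X$ the extension
comes from $K(\widehat S,S)$. In each fiber this assigns integers with sum $\pm1$ to
the two hemispheres. The hemispheres are indexed by the orientation cover. If that
cover were connected, the two integers would have the same absolute value, which is
impossible. So $X$ is orientable and $\mathcal C$ is trivial.

Let $n=3$, and take a unit section $v$ of $E_0$. By the Hopf map $S^7\to S^4$, each
fiber of $\widehat S$ contains exactly one point $w$ with $c(w)v=-v$, and the section
$(1+c(\cdot))v$ of $L_0$ vanishes transversally there. Its zeros on $S$ therefore
project onto the zeros of the $\mathcal C$-component of $w$. Thus the twisted Euler
class of $\mathcal C$ is $\pm p_!c_2(L_0|_S)$, which vanishes by \eqref{st}.

In both cases $\mathcal C$ has a unit section $\gamma$. Contracting $S$ to $\gamma$
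inside $\widehat S$ shows that $L_0|_S$ is the pullback of $E_0^+=\ker(\gamma-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The cases $n=4$ and $n=6$ are proved in the Appendix. Let $n=3$.

1) The bundles $L$ and $L_0$ have rank two and are stably isomorphic over the
closed $7$-manifold $Q$. A stable isomorphism gives a primary difference class
$\delta\in H^5(Q;\pi_5(U/U(2)))=H^5(Q;\Z)$, whose suspension is the pullback of
$c_3\in H^6(BU,BU(2))$. The cohomology of this pair injects into that of $BU$, where
$Sq^2c_3=c_1c_3$. Hence $Sq^2\delta=c_1(L_0)\delta$. With $v_2$ the Wu class, this
reads
\begin{equation}\label{wu}
\bigl(v_2(Q)+c_1(L_0)\bigr)\delta=0\pmod2 .
\end{equation}

2) Put $w_i=w_i(X)$, $h=w_2(\Pi)$ and $\mathcal N=W/\Pi$. On a $3$-manifold
$w_2=w_1^2$. We have $w_1(\mathcal N)=w_1$ and $w_2(\mathcal N)=h+w_2$. The splitting
principle gives $w(\Pi\otimes\mathcal N)=1+w_1^2$ up to degree two. Since
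$TQ\cong TX\oplus\Pi\otimes\mathcal N$, it follows that
$v_2(Q)=w_2(Q)+w_1(Q)^2=w_2$.

The involution $\gamma$ extends the Clifford symbol to $W\oplus\R$, and Clifford
multiplication identifies $\mathfrak{su}(L_0)$ with
$\Lambda^2(\mathcal N\oplus\R)=\mathcal N\oplus\det\mathcal N$. Therefore, modulo two,
\[
c_1(L_0)=w_2(\mathfrak{su}(L_0))=w_2(\mathcal N)+w_1^2=h .
\]

3) So the factor in \eqref{wu} is $w_2(\mathcal N)$. It is Poincar\'e dual to $S$,
because $S$ is the transverse zero set of the section $\nu$ of $\mathcal N$. Hence
the integer $\delta[S]$ is even. The bundle $L|_S$ is obtained from $L_0|_S$ by
regluing over a $5$-ball with the image of $\delta[S]$ in $\pi_4(U(2))=\Z_2$. Thus
$L|_S\cong L_0|_S$, which is a pullback.
\end{proof}

\section{A counterexample in dimension six}\label{s4}

\begin{Theo}\label{t3}
There exist a closed oriented $5$-manifold $X$ and a formally self-adjoint elliptic
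differential operator $A$ of order one in a bundle of rank $8$ over $X$ with the
following property. The operator $D=\partial_t+A$ on $X\times[0,1]$ has $o(D)=0$ for
$\pi=\op{id}$, but it has no Fredholm boundary value problem \eqref{R} for this $\pi$.
\end{Theo}

We construct the symbol first and the manifold second.

{\bf 1. The symbol.} Let $\Z_2=\{1,g\}$, and let $\epsilon$ be its complex sign
representation. Write points of $\R^5=\R\oplus\HH$ as $\xi=(s,y)$, where
$y=y_0+y_1\mathbf i+y_2\mathbf j+y_3\mathbf k$. Identify $\HH^4$ with $\C^8$ using
right multiplication by $\mathbf i$. Let $g$ act on $\R^5$ and $\HH^4$ by
conjugation with $\mathbf i$. Then $\R^5=\R^3\oplus\epsilon$, and the fixed subspace
of $\HH^4$ is $\C^4$. Choose a fixed point $\xi_0\in S^4$. We have
$S^4\setminus\xi_0\cong\C\oplus\epsilon$, so $K_{\Z_2}(S^4,\xi_0)$ is free over
$R(\Z_2)$ on the Bott class $\beta$.

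\begin{Lem}\label{l5}
There is an equivariant linear map $H$ from $\R^5$ to Hermitian $8\times8$ matrices,
invertible off zero, whose positive spectral bundle $L$ over $S^4$ satisfies
\begin{equation}\label{class}
[L]-[L_{\xi_0}]=\pm2(1-\epsilon)\beta .
\end{equation}
\end{Lem}

\begin{proof}
We start with a symbol that has isolated conical singularities and remove them by
small terms of prescribed signs, as in Haldane's model \cite{Ha}. Put
$c=s+4y_1\mathbf i+6y_2\mathbf j+8y_3\mathbf k$ and
\[
C=\begin{pmatrix}s&y\\y&c\end{pmatrix},\quad
\mu=\begin{pmatrix}10s-2y_0&0\\0&10s-23y_0\end{pmatrix},\quad
H=\begin{pmatrix}\delta\mu&C^*\\C&-\delta\mu\end{pmatrix},
\]
where $\delta>0$ is small. The map $H$ is linear and equivariant.

1) If $s=0$ and $y\ne0$, then $C$ is invertible. If $s=1$, then $C$ is singular
exactly when
\[
\Phi(y)=y^2-c=\bigl(y_0^2-y_1^2-y_2^2-y_3^2-1,\ 2(y_0-2)y_1,\ 2(y_0-3)y_2,\
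2(y_0-4)y_3\bigr)
\]
vanishes. At such a point $\ker C=(-y,1)\HH$ and $\ker C^*=(-\bar y,1)\HH$. On both
kernels $\mu$ has the sign of $m=(10-2y_0)|y|^2+10-23y_0$. The table lists all eight
zeros of $\Phi$. Here $J$ is the sign of the Jacobian of $\Phi$, and $J_0$ is that of
its restriction $\C\to\C$.
\[
\begin{array}{c|ccccc}
y&-1&1&2\pm\sqrt3\,\mathbf i&3\pm\sqrt8\,\mathbf j&4\pm\sqrt{15}\,\mathbf k\\ \hline
m&45&-5&6&9&-20\\
J&+&-&+&-&+\\
J_0&+&-&+&&
\end{array}
\]

If $H(\xi)(v_1,v_2)=0$, then $\langle\mu v_1,v_1\rangle+\langle\mu v_2,v_2\rangle=0$.
Suppose that this happens with $|\xi|=|(v_1,v_2)|=1$ for a sequence $\delta\to0$. In
the limit $v_1\in\ker C$ and $v_2\in\ker C^*$, where $\mu$ is definite of one and the
same sign. This is a contradiction, so $H$ is invertible off zero for small $\delta$.

2) The sphere $S^4$ contains eight antipodal pairs of singular points of $C$. At
exactly one point of each pair, $\mu$ is negative on the kernels. Choose an invariant
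function $\mu'$ on $S^4$ that is negative on small open discs around these eight
points and positive outside their closures. The argument of step 1) applies uniformly
to the linear homotopy from $\mu$ to $\mu'\cdot1$. So we may compute $L$ using $\mu'$.

Where $\mu'\ge0$, the bundle $L$ projects isomorphically onto the first summand
$\HH^2$. Where $\mu'\le0$, it projects isomorphically onto the second. On the
boundaries of the discs it is the graph of $C|C|^{-1}$. Thus $L$ is obtained by
clutching with $C$ along these boundaries. Around the point in the direction $(1,y)$,
the map $C$ is homotopic to $\op{diag}(1,-\Phi)$ and has degree $J$. Around the
antipodal point it has degree $-J$, since the antipodal map reverses orientation.
Hence
\[
\pm c_2(L)[S^4]=\sum J\op{sign}m=1+1+2-2-2=0 .
\]
The same computation applies to the invariant part $L^g\subset\C^4$ over the fixed
sphere $S^2$, and gives
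\[
\pm c_1(L^g)[S^2]=\sum J_0\op{sign}m=1+1+2=4 .
\]

3) Write $[L]-[L_{\xi_0}]=(n_0+n_1\epsilon)\beta$. The first equality gives
$n_0+n_1=0$. The restriction of $\beta$ to $S^2$ is $1-\epsilon$ times the Bott class,
so the second gives $n_0-n_1=\pm4$.
\end{proof}

{\bf 2. The manifold.} Let $g$ act on the affine quadric
$\mathcal Q=\{z_0^2+z_1^2+z_2^2+z_3^2=1\}\subset\C^4$ by
$z\mapsto(z_0,-z_1,-z_2,-z_3)$. There are two fixed points, and $g$ acts by $-1$ on
their tangent spaces. The quadric retracts onto its real sphere $S^3$.

\begin{Lem}\label{l6}
There is an invariant compact domain $N\subset\mathcal Q$, containing $S^3$ in its
interior, with the following property. On $X=\partial N/\Z_2$, the complex bundle
associated with $2\epsilon$ is stably trivial, and $T^*X$ is isomorphic to the bundle
associated with $\R^3\oplus\epsilon$.
\end{Lem}

\begin{proof}
Normalizing the real and imaginary parts of $z$ identifies $\mathcal Q\setminus S^3$
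with $V_2(\R^4)\times\R$, where $V_2$ denotes orthonormal $2$-frames. So
$\mathcal U=(\mathcal Q\setminus S^3)/\Z_2=X_0\times\R$, where $X_0=V_2(\R^4)/\Z_2$ is
an oriented $5$-manifold.

Clearly $c_1(2\epsilon)=0$. The section $(z_1,z_2)$ of $2\epsilon$ vanishes
transversally on $V_2(\R^2)$, a pair of circles exchanged by $g$. Its zero set in
$X_0$ is thus a circle that lifts to the simply connected manifold $V_2(\R^4)$. Hence
$c_2(2\epsilon)=0$, and $2\epsilon$ is stably trivial because $\dim X_0=5$. Since
$T\mathcal Q\oplus\C=\C\oplus3\epsilon$, the bundle $T\mathcal U$ is stably isomorphic
to $\C^2\oplus\epsilon$, and therefore isomorphic to it. In particular, $\mathcal U$
has a unit vector field $\nu_0$ with complement $\R^3\oplus\epsilon$.

Start with $N=\{|\op{Im}z|\le1\}$. Along the connected hypersurface
$X\subset\mathcal U$, the only obstruction to a homotopy from the outer normal to
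$\nu_0$ is their relative degree, an integer. Attach to $N/\Z_2$ a small trivial handle
of index $2$ or $3$ inside $\mathcal U$. By the Poincar\'e--Hopf theorem, this changes
the integer by one, in opposite directions for the two indices. After finitely many
such steps it is zero, and then $TX\cong\nu_0^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
1) By the two lemmas, $H$ defines a linear Hermitian elliptic symbol on $T^*X$ in the
bundle $\partial N\times_{\Z_2}\C^8$. Let $A$ be a formally self-adjoint operator with
this symbol. At $t=0$ the bundle $L_+(D)$ is the bundle over
$S^*X=\partial N\times_{\Z_2}S^4$ induced by $L$. At $t=1$ it is the antipodal image
of this bundle. Since $2(1-\epsilon)=0$ in $K(X)$, formula \eqref{class} gives
\eqref{st} at both ends. So $o(D)=0$.

2) Suppose that a Fredholm problem exists. Then $L_+(D)$ is a pullback, so there is an
equivariant isomorphism $\varphi:L\to L_{\xi_0}$ over $\partial N\times S^4$ that is
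the identity over $\partial N\times\xi_0$. The triple $(L,L_{\xi_0},\varphi)$ defines
a class
\[
\alpha\in K_{\Z_2}\bigl((N,\partial N)\times(S^4,\xi_0)\bigr)\cong K_{\Z_2}(N,\partial N).
\]
Let $\chi\in R(\Z_2)$ be its direct image, taken with the complex structure of $N$. By
\eqref{class}, $\alpha$ restricts to the same element $\pm2(1-\epsilon)$ at both fixed
points. The fixed point formula \cite{ASe} gives
\[
\chi(g)=\pm2\cdot\frac4{2^3}=\pm1 .
\]

3) Now forget the group action. The Todd class of $\mathcal Q\simeq S^3$ is $1$. The
bundle $L$ is trivial over $S^4$, since $c_2(L)=0$, so $\varphi$ becomes a map
$\partial N\times S^4\to GL_4(\C)$. Up to sign, $\chi(1)$ is the integral of the
degree $9$ component of the odd Chern character of $\varphi$. That component is a
multiple of the cohomology suspension of $c_5$, which vanishes on $GL_4(\C)$. Hence
$\chi(1)=0$. This contradicts the congruence $\chi(1)\equiv\chi(g)\pmod2$.
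\end{proof}

\begin{Rem}
The manifold $X_0$ is one of the Brieskorn quotients studied in \cite{GT}. Counting
fixed points of an extended involution in this way goes back to Atiyah and Bott
\cite{AB2}.
\end{Rem}

The Baum--Douglas conjecture says that a first-order elliptic differential operator
has a classical Fredholm boundary value problem if and only if $\partial[D]=0$ in
$K_1(\partial M)$. This condition is equivalent to \eqref{st} by \cite[Lemma~1]{Go}.
Theorems~\ref{t2} and~\ref{t3} therefore give the following.

\begin{Cor}
The Baum--Douglas conjecture is true if $\dim M\ne6$. In dimension six it is true for
$\op{rk}E\ne8$ and false for $\op{rk}E=8$.
\end{Cor}

\section{Appendix}

Here we prove Theorem~\ref{t2} for $n=4,6$ and $k=n-2$. We keep the notation of
Lemma~\ref{l4}. In particular, $X$ is oriented and $E_0=E_0^+\oplus E_0^-$. We must
show that $L|_S$ is a pullback.

{\bf 1. The singularity invariant.} Let $\mathcal G=G-\C^a$, with $a$ large, be a
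stable bundle of virtual rank $k$ over a compact oriented manifold $N$ of dimension
$2k+4$. A \textit{reduction} of $\mathcal G$ is a monomorphism $\C^a\to G$. Up to
homotopy, it is a bundle of rank $k$ together with a stable isomorphism to
$\mathcal G$.

Given a reduction over $\partial N$, extend it to a generic homomorphism over $N$. The
extension has a one-dimensional kernel $\kappa$ along a closed surface $\Gamma$, and the
normal bundle of $\Gamma$ is stably $\kappa^*\otimes\mathcal G$. This gives a class
$\omega$, independent of the extension, in the normal bordism group of
$N\times\C\PP^\infty$ with coefficients in $\kappa^*\otimes\mathcal G-TN$. Koschorke's
theorem \cite{Ko1,Ko2} says that in the metastable range the reduction extends over $N$
if and only if $\omega=0$. It applies here, since $\dim N\le4k$.

In dimension two, framings may be replaced by spin structures. As $k$ is even, the group
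is the second spin bordism group of $N\times\C\PP^\infty$ twisted by
$w=w_2(N)+c_1(\mathcal G)$. Denote it by $\Omega(N,w)$. A map $N\to X$ along which $w$
is pulled back induces a homomorphism $\Omega(N,w)\to\Omega(X,w)$. It is bijective if
the map is $3$-connected, as $S\times[0,1]\to X$ is. Let $\eta^2$ be the class of the
nonbounding spin torus mapped to a point. Over a connected space $\eta^2=0$ if
$w\neq0$, because the differential $E^2_{2,1}\to E^2_{0,2}$ of the Atiyah--Hirzebruch
spectral sequence is evaluation of $w$ \cite{Te}.

{\bf 2. The class $R$.}

\begin{Lem}\label{l7}
If $n=4$, then $R=1$. If $n=6$, then $8c_2(R)=0$ and $c_3(R)=0$.
\end{Lem}

\begin{proof}
Let $x_i$ be the Chern roots of a bundle $G$. If $R-1$ is pulled back from $S^{2j}$,
the splitting principle gives
\begin{equation}\label{chern}
c(RG)=c(G)\Bigl(1+c_j(R)\sum_i(1+x_i)^{-j}\Bigr).
\end{equation}
Take $G=L_0$. The classes $c_{n-1+j}$ of $L$ and $L_0$ vanish, since these bundles have
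rank $k$. Integrating over the fiber $Q_x$, we get
\[
I_j\,c_j(R)=0,\qquad I_j=\Bigl\langle c(L_0)\sum_i(1+x_i)^{-j},[Q_x]\Bigr\rangle .
\]

The fiber is a complex quadric with rational cohomology $\mathbb Q[h]/(h^n)$, where
$h=c_1(\Pi)$ and $h^{n-1}[Q_x]=\pm2$. By \eqref{EF}, $\op{ch}L_0=2k/(1+e^{-h})$ on
$Q_x$ below the top degree. So the Chern roots are $(1\pm i)h/2$ for $n=4$, and
$0,h,e^{\pm i\pi/3}h$ for $n=6$. The numbers $I_j$ are read off from the top
coefficients of the following products:
\[
\begin{array}{lll}
n=4,\ j=2:&(1+h+\tfrac12h^2)(2-2h+2h^3),&|I_2|=2;\\[2pt]
n=6,\ j=2:&(1+2h+2h^2+h^3)(4-4h+4h^3-12h^5),&|I_2|=8;\\[2pt]
n=6,\ j=3:&(1+2h+2h^2+h^3)(4-6h+10h^3-42h^5),&|I_3|=44.
\end{array}
\]
Over the $4$-skeleton of $X$, the class $R-1$ is pulled back from $S^4$. Restriction to
this skeleton is injective on $H^4$, so $I_2c_2(R)=0$. For $n=4$ this gives $R=1$. For
$n=6$, the class $R-1$ is now rationally pulled back from $S^6$. So $44c_3(R)=0$ in
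$H^6(X)=\Z$.
\end{proof}

{\bf 3. Projective completion.} Suppose that $V$ has an orthogonal complex structure
$J$. Put $\PP=\PP(V)$ and $\widehat\PP=\PP(V\oplus\C)$, with tautological line bundle
$\ell$. Then $\dim\widehat\PP=2k+4$. Removing from $\widehat\PP$ tubular neighborhoods of
$\PP$ and of the section $\PP(\C)=X$ leaves $S\times[0,1]$.

The planes $(\nu\cos\theta\pm J\xi\sin\theta,\xi)$ deform the inclusion $S\subset Q$ to
a composition $S\to\PP\subset Q$. So $L|_S$ and $L_0|_S$ are pulled back from $\PP$. We
have $E_0=\Lambda^*V\otimes\lambda$ for a line bundle $\lambda$ over $X$, and for one
choice of the sign $L_0|_\PP=\Lambda^*(V/\ell)\otimes\lambda$. This bundle extends to
$\widehat\PP$ as
\[
\widehat L_0=
\begin{cases}
\bigl(\C\ \oplus\ \det V\otimes\ell^*\bigr)\otimes\lambda,&n=4,\\
\bigl((V\oplus\C)/\ell\ \oplus\ \det V\otimes\ell^*\bigr)\otimes\lambda,&n=6.
\end{cases}
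\]
Since $w_2(\widehat\PP)=w_2(X)+c_1(V)+(n/2+1)c_1(\ell)$, the twist
$w=w_2(\widehat\PP)+c_1(\widehat L_0)$ equals $w_2(X)$ for $n=4$ and zero for $n=6$. In
both cases it comes from $X$. Hence the composition
\begin{equation}\label{iso}
\Omega(S\times[0,1],w)\longrightarrow\Omega(\widehat\PP,w)\longrightarrow\Omega(X,w)
\end{equation}
is defined and bijective. For $n=4$ none of this uses the equality $V=T^*X$.

{\bf 4. The case $n=6$.} The bundle $E_0^+$ has real rank $8$, so it has a unit section,
which defines a complex structure on $V$. Consider the stable bundle $R\widehat L_0$ on
$\widehat\PP$. Near $\PP$ it has the reduction $L|_\PP$. Near $X$ it has some reduction
$G$, for dimensional reasons. If these extend across $S\times[0,1]$, then
$L|_S\cong p^*G$. By \eqref{iso}, it suffices to show that the invariant $\omega$ of
$R\widehat L_0$ over the closed manifold $\widehat\PP$ maps to zero in $\Omega(X,0)$.

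Since $c_1(R)=c_3(R)=0$, the class $R+1$ is represented by an $SU(2)$-bundle. So $R-1$
is the pullback of the generator $\beta\in\widetilde K(S^4)$ under the collapse map of a
framed surface $\Gamma\times D^4\subset X$, which we may take to be connected. By
Lemma~\ref{l7}, $8[\Gamma]=0$ in $H_2(X)$. Hence $V$ and $\lambda$ have degree zero on
$\Gamma$ and are trivial over $\Gamma\times D^4$.

Outside this tube we use the reduction $\widehat L_0$. Inside it all data are pulled
back from $D^4\times\C\PP^3$, where a generic extension degenerates at finitely many
points. Their signed number is $c_5((1+\beta)\widehat L_0)[S^4\times\C\PP^3]$. By
\eqref{chern} this is, up to sign, the coefficient of $h^3$ in
\[
\frac{1+h}{1-h}\Bigl(4+\frac1{(1+h)^2}-\frac1{(1-h)^2}\Bigr),
\]
which is $-8$. So the image of $\omega$ is $\pm8$ times the class of $\Gamma$, with some
spin structure, in $\Omega_2^{\rm Spin}(X)$. An element of this group is determined by
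its homology class and by the Arf invariants of its spin structure twisted by all
elements of $H^1(X;\Z_2)$. The homology class $8[\Gamma]$ vanishes, and the Arf
invariants vanish on even multiples. This proves the case $n=6$.

{\bf 5. The case $n=4$.} If $X$ is spin, we twist $L$ and $E_0$ by a line bundle from
$X$ so that $E_0$ is the spinor bundle. Put $m=c_2(E_0^+)[X]$. By Lemma~\ref{l7}, we can
fix a stable isomorphism between $L$ and $L_0$ over $Q$. The two reductions at the ends
of $S\times[0,1]$ define $\omega\in\Omega(X,w_2)$, and $\omega=0$ implies
$L|_S\cong L_0|_S$.

1) If $V$ has a complex structure, then $\omega=0$. Indeed, the first map in \eqref{iso}
takes $\omega$ to the invariant of $\widehat L_0$ over $\widehat\PP$, and $\widehat L_0$
is an actual bundle of rank two.

2) In general, let $X'$ be the connected sum of $X$ with $S^2\times S^2$ if $m$ is even,
and with $\C\PP^2\#\overline{\C\PP}{}^2$ if $m$ is odd. Pull all bundles back along the
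collapse $X'\to X$. The new summand carries a line bundle $\lambda'$ with
$c_1(\lambda')^2=-m$. Then $E_0^+\otimes\lambda'$ has a unit section, so the pullback of
$V$ has a complex structure.

The class $\omega$ is represented away from a point of $X$. By step 1), it lies in the
kernel of $\Omega(X\setminus pt,w_2)\to\Omega(X',w_2)$. Up to a $4$-cell, $X'$ is
$(X\setminus pt)\vee S^2\vee S^2$. So this kernel is generated by the elements
$w_2[S^2]\,\eta^2$ for the two spheres. Therefore $\omega=0$ if $m$ is even or if $X$ is
not spin.

3) It remains to consider the case where $X$ is spin, $m$ is odd and $\omega=\eta^2$.
Changing the reduction $L_0$ over a $7$-ball by the image of $\eta^2\in\pi_7(S^5)$ in
$\pi_7(U/U(2))$ cancels $\omega$. Thus $L|_S$ is obtained from $p^*E_0^+$ by regluing
with an element of order at most two in $\pi_6(S^3)=\Z_{12}$. We may assume that this
element is nonzero.

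The quaternionic line bundles $E_0^+$ and $E_0^-$ are trivial on a $4$-ball and on its
complement, with clutching functions $x^m$ and $x^{m'}$, $x\in S^3$. The signature of $X$
is divisible by $8$, so $m+m'=\pm\frac32\op{sign}X$ is divisible by $4$. Hence
$e=m'-m\equiv2\pmod4$. Since $V=\op{Hom}_\HH(E_0^+,E_0^-)$, the fiber coordinates
$\xi,\xi'\in S^3$ of $S$ over the two pieces are related by $\xi'=x^{m'}\xi x^{-m}$.

In the group $[S^3\times S^3,S^3]$ we have $\xi x=x\xi\theta$, where $\theta$ is central
and generates the subgroup $\pi_6(S^3)$ \cite{Ja}. The bundle $L|_S$ has the clutching
function $x^m\theta^6$. Changing its two trivializations by $\xi^3$ and $\xi'^3$ replaces
this function by
\[
\xi'^3\,x^m\theta^6\,\xi^{-3}=(x^e\xi\theta^{-m})^3\,x^m\theta^6\,\xi^{-3}
=x^{3e+m}\theta^{3e+6}=x^{3e+m}.
\]
The result does not depend on $\xi$, so $L|_S$ is a pullback. This completes the proof of
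Theorem~\ref{t2}.\qed

\end{document}
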